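\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{The sharp distortion of snowflakes of doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L05, 46B85, 60G60}

\begin{document}

\begin{abstract}
The largest distortion needed to embed the $\theta$-snowflake of a $K$-doubling metric space into $L_p$ is determined up to universal constant factors, for all $\theta\in(0,1)$, all $p\in[1,\infty)$ and all large $K$. For Hilbert space and for $L_1$ it is $(\log K)^\theta/\sqrt{1-\theta}$. In particular, we prove the lower bound in the sharp Assouad conjecture of Naor and Ren, with no restriction on the dimension of the target. A single compact space is extremal for all $\theta$ and $p$.
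\end{abstract}
\maketitle

\section{Introduction}

A doubling metric space need not admit a bi-Lipschitz embedding into Hilbert space, but Assouad \cite{A} proved that it does once its metric is raised to a power $\theta\in(0,1)$. In probabilistic terms, every doubling space carries a centered Gaussian field whose increments have variance comparable to $d(x,y)^{2\theta}$, as those of a fractional Brownian motion do. The quality of the comparison depends on $\theta$ and on the doubling constant $K$. We write $D_p(K,\theta)$ for the largest distortion needed to embed such a \textit{$\theta$-snowflake} into $L_p$, and our aim is to find its order of magnitude.

Assouad's own estimate is polynomial in $K$. The work of Gupta, Krauthgamer and Lee \cite{GKL} and of Lee, Mendel and Naor \cite{LMN} (see also \cite{NS}) made it logarithmic, and their method leads to
\begin{equation}\label{known}
D_2(K,\theta)\lesssim\frac{(\log K)^\theta}{\sqrt{1-\theta}}.
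\end{equation}
Each of the two factors is known to be necessary when the other parameter is held fixed. The first is forced by expander graphs \cite{LLR,Mat} and the second by the Laakso graphs \cite{LMN}. For $L_1$ the second factor is harder to force. Following Cheeger, Kleiner and Naor \cite{CKN} and Lee and Sidiropoulos \cite{LS}, the sharp bound for fixed $K$ was obtained by Naor and Young \cite{NY} from an isoperimetric inequality on the Heisenberg group.

The problem is whether the two factors can be forced at once. The closest earlier work is that of Jaffe, Lee and Moharrami \cite{JLM}, who substituted expanders into themselves recursively and obtained, for $p>1$, the sharp joint dependence of the distortion on $K$ and on the number of points. Each level of their recursion shrinks lengths by a factor of order $\log K$, and so uses about $\log\log K$ dyadic scales. This is harmless when one counts points. A snowflake, however, sees only about $1/(1-\theta)$ scales, and the bound one reads off from the recursion as $\theta\to1$ misses \eqref{known} by a factor $\sqrt{\log\log K}$.

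The question was recently taken up by Naor and Ren \cite[Section 3]{NR}. Their Conjecture 14, the sharp form of Assouad's theorem, predicts that the right side of \eqref{known} is the optimal distortion for embeddings into Euclidean space of dimension $O(\theta^{-1}\log K)$. They add that this much distortion is conceivably needed even in infinite dimensions.

We show that it is, and that the same holds in $L_1$. More precisely (see Theorem \ref{main} below), for all $K$ above a universal threshold, all $\theta\in(0,1)$ and all $p\in[1,\infty)$,
\begin{equation}\label{answer}
D_p(K,\theta)\asymp\frac{\max\left\{1,\frac{\log K}{p}\right\}^{\theta}}{(1-\theta)^{1/\max\{p,2\}}},
\end{equation}
with constants independent of all three parameters. The new part is the lower bound. It proves the half of the conjecture of Naor and Ren that concerns optimality. We do not prove the other half, which asks for an embedding in low dimension.

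In place of a recursion we attach one expander to the plane at every dyadic scale and let the expanders overlap. The gluing is modelled on Laakso's spaces \cite{L}, and the use of a planar base for $L_1$ comes from the diamondfold of \cite{LS}. We analyze an embedding through the failure of the triangle inequality to be tight along random paths, an idea that goes back to \cite{CK,CKN,LR} for $L_1$ and to Markov convexity \cite{MN} for uniformly convex targets. For $L_1$ we need a sharp quantitative form of this idea, which we get from an elementary fact about approximate centers of antisymmetry of a planar set.

Section 2 fixes notation and records what we need about expanders. In Section 3 we define the extremal space, bound its doubling constant, and prove a Poincar\'e inequality from which the lower bound follows. Section 4 contains a short proof of the upper bound and the main theorem. Some remaining questions are described in Section 5, and the planar estimate is proved in the appendix.

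\section{Preliminaries}

\subsection{Doubling Spaces and Distortion}
The letters $C$ and $c$ denote positive universal constants, which may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when $A\lesssim B\lesssim A$. We put $\bar p=\max\{p,2\}$.

A metric space $(X,d)$ is \textit{$K$-doubling} if every closed ball can be covered by $K$ closed balls of half the radius. Its \textit{$\theta$-snowflake} is $X^\theta=(X,d^\theta)$. The \textit{distortion} $c_p(X)$ is the infimum of those $D$ for which there is a map $f:X\to L_p$ with
\[
D^{-1}d(x,y)\le\|f(x)-f(y)\|\le d(x,y)\qquad\forall\,x,y\in X,
\]
and $D_p(K,\theta)$ is the supremum of $c_p(X^\theta)$ over all $K$-doubling spaces $X$.

For $1\le p\le q\le2$ the space $L_q$ embeds isometrically into $L_p$ \cite{BDK}. Hence
\begin{equation}\label{order}
c_1(X)\le c_p(X)\le c_2(X)\qquad(1\le p\le2).
\end{equation}
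Approximation by simple functions shows that a finite subset of $L_p$ embeds into some $\ell_p^n$ with distortion at most $2$. For a map $u$ from a probability space to $\ell_p^n$ we write $\|u\|_p=(\E\|u\|^p)^{1/p}$. Finite sets and tori always carry the uniform probability measure.

\subsection{Expanders}
Marcus, Spielman and Srivastava \cite{MSS} proved, by taking repeated $2$-lifts of $K_{3,3}$, that for every $t\in\N$ there is a connected $3$-regular bipartite graph $G$ on $6\cdot2^t$ vertices whose second largest adjacency eigenvalue is at most $2\sqrt2$. Fix such a graph, with vertex set $V$ and graph metric $d_G$, where $|V|\ge12$. Put
\[
\kappa=\log|V|.
\]
By K\"onig's theorem the edges of $G$ split into three perfect matchings, which we regard as involutions $\sigma_0,\sigma_1,\sigma_2$ of $V$. A \textit{word of length at most $m$} is a composition of at most $m$ of these involutions, the identity being allowed. A ball of integer radius $n$ in $G$ has at most $4^n$ vertices.

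By \eqref{order} the lower bound need only be proved for $p=1$ and for $p\ge2$. In these cases we set
\begin{equation}\label{defm}
m=1\quad(p=1),\qquad m=\lceil100\min\{p,\kappa\}\rceil\quad(p\ge2).
\end{equation}
Let $\Pi$ denote averaging over $V$. The next lemma is standard (compare \cite{Mat}).

\begin{lem}\label{exp}
We have $\diam G\lesssim\kappa$. Moreover, if $p=1$ or $p\ge2$, $\Omega$ is a probability space, and $u:\Omega\times V\to\ell_p^n$ is bounded and measurable, then
\[
\|u-\Pi u\|_p\lesssim\max_w\|u\circ w-u\|_p,
\]
where $w$ runs over the words of length at most $m$, acting on the second variable.
\end{lem}

\begin{proof}
Let $Wu=\frac12u+\frac16\sum_iu\circ\sigma_i$. On functions of mean zero the spectrum of $W$ lies in $[0,\lambda]$, where $\lambda=\frac12+\frac{\sqrt2}{3}<e^{-1/35}$. Thus the entries of $W^l-\Pi$ are at most $\lambda^l$ in absolute value. Those of $W^l$ are therefore positive when $l\ge35\kappa$, which bounds the diameter.

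Let $p\ge2$. The norm of $W^m-\Pi$ on $L_p(V)$ is at most $|V|\lambda^m$ by the bound on the entries, and at most $2\lambda^{2m/p}$ by interpolation between $L_2$ and $L_\infty$. By \eqref{defm} one of these numbers is at most $1/2$, and by Fubini's theorem the same bound holds for maps on $\Omega\times V$ with values in $\ell_p^n$. Since
\[
u-\Pi u=(u-W^mu)+(W^m-\Pi)(u-\Pi u),
\]
we get $\|u-\Pi u\|_p\le2\|u-W^mu\|_p$. Finally, $W^mu$ is a convex combination of the maps $u\circ w$.

Let $p=1$. If $u$ is the indicator of a subset of $V$, then
\[
\|u-\Pi u\|_1=2\|u-\Pi u\|_2^2\le\frac{2}{1-\lambda}\langle u,u-Wu\rangle\lesssim\sum_i\|u\circ\sigma_i-u\|_1.
\]
Integrating over level sets extends the resulting inequality to all real $u$. We then sum over coordinates and integrate over $\Omega$.
\end{proof}

\section{The Extremal Space}

\subsection{Motivation and Definition}
Suppose that a point moving along a line carries a label in $V$, and may change the label along an edge of $G$ once in every interval of length $\tau$. Typical labels are then at distance about $\kappa\tau$, although a random label mixes at scale $\tau$. This discrepancy is the source of the factor $\log K$. We want it at every dyadic scale, so we use a separate label for each $\tau=2^{-j}$.

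A ball of radius $r$ sees about $e^{Cr/\tau}$ values of the label at scale $\tau$, and labels with $\tau$ much smaller than $r/\kappa$ are too fine to matter. The exponents $r/\tau$ form a geometric series with sum $O(\kappa)$. So the overlap between scales should change $\log K$ by only a constant factor. We now make this precise, with the plane in place of the line.

Let $|x|=\max\{|x_1|,|x_2|\}$ on $\R^2$, and give $\T=\R^2/(24\Z)^2$ the quotient distance, also written $|x-x'|$. For $j\ge1$ define $\varphi_j:\T\to\R/3\Z$ by
\[
\varphi_j(x)=2^jx_1+\dist(2^jx_2,8\Z)+\tfrac12.
\]
This map is $2^{j+1}$-Lipschitz. For $i\in\{0,1,2\}$ we call $\varphi_j^{-1}(i)$ the \textit{wall of level $j$ and type $i$}. The walls are made of zigzag curves, so that no straight line can avoid them for long.

Let $\Gamma$ be the metric graph obtained from $(\R/3\Z)\times V$ by identifying $(i,a)$ with $(i,\sigma_ia)$ for all $i\in\{0,1,2\}$ and $a\in V$. Its edges have length one, and we write $[t,a]$ for the class of $(t,a)$. Lemma \ref{exp} gives $\diam\Gamma\le3\diam G+3\lesssim\kappa$. A geodesic of length at most $r$ meets at most $\lfloor r\rfloor+1$ vertices. The label is constant along an edge and moves by at most one step of $G$ at a vertex. Therefore
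\begin{equation}\label{gamma}
d_\Gamma([t,a],[t',b])\le r\quad\Longrightarrow\quad
\begin{cases}
d_G(a,b)\le\lfloor r\rfloor+1,\\
a=b\ \text{ if }r<\dist(t,\Z).
\end{cases}
\end{equation}

\begin{defn}
The space $X_G$ is $\T\times V^{\N}$ with the pseudometric
\[
d\big((x,\omega),(x',\omega')\big)=\max\Big\{2|x-x'|,\ \sup_{j\ge1}2^{-j}d_\Gamma\big([\varphi_j(x),\omega_j],[\varphi_j(x'),\omega'_j]\big)\Big\},
\]
in which points at distance zero are identified. We call $\omega_j$ the \textit{label of level $j$}.
\end{defn}

The pseudometric is continuous in the product topology, so $X_G$ is compact. If $\omega_j=\omega_j'$, the $j$th term of the supremum is at most $2|x-x'|$. We regard $V^k$ as a subset of $V^\N$ by giving all later labels one fixed value. Let $Y_k\subset X_G$ be the finite set of points $(x,\omega)$ with $x\in(2^{-k}\Z)^2$ and $\omega\in V^k$.

\subsection{The Doubling Property}
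Let $A_j$ be the set of odd multiples of $2^{-j-1}$. For $i<j$ the sets $A_i$ and $A_j$ are at distance $2^{-j-1}$ from each other. The geometry of the walls enters only through the following lemma.

\begin{lem}\label{walls}
For every $j\ge1$ the following hold.
\begin{enumerate}
\item $\dist(\varphi_j(x),\Z)\ge2^j\min_\pm\dist(x_1\pm x_2,A_j)$ for every $x$.
\item If $|h|\ge64\cdot2^{-j}$, the segment from $x$ to $x+h$ meets all three walls of level $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo $\Z$, the number $\varphi_j(x)$ equals $2^j(x_1\pm x_2)+\frac12$ for one of the two signs. This gives (1).

For (2) we rescale. It suffices to show that $x_1+\dist(x_2,8\Z)$ oscillates by at least $3$ on the segment when $|h|\ge64$. The second summand takes values in $[0,4]$, so this is clear if $|h_1|\ge7$. Otherwise $|h_2|\ge64$. On a subsegment along which $x_2$ changes by $8$, the first summand changes by less than $1$ and the second takes both of the values $0$ and $4$.
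\end{proof}

\begin{prop}\label{doubling}
Every subset of $X_G$ is $e^{C\kappa}$-doubling.
\end{prop}

\begin{proof}
We cover the ball of radius $r$ about $(x,\omega)$ by $e^{C\kappa}$ sets of diameter at most $r/2$, a property which passes to subsets. The base points $x'$ of the points $(x',\omega')$ in the ball lie in a union of $64$ squares of side $r/8$. Sort the points of the ball by the square containing $x'$, and by the labels $\omega'_j$ for which $2^jr<2\diam\Gamma$. For two points in one class, the base and the recorded levels contribute at most $r/4$ to the distance. Every other level contributes at most $2^{-j}\diam\Gamma\le r/2$.

It remains to count the values of the recorded labels. If $\frac14\le2^jr<2\diam\Gamma$, then by \eqref{gamma} the label $\omega_j'$ has at most $4^{2^jr+1}\le4^{5\cdot2^jr}$ values. The sum of $2^jr$ over these levels is at most $4\diam\Gamma$, so together they give at most $e^{C\kappa}$ possibilities.

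If $2^jr<\frac14$, then $\omega_j'$ has at most four values. By \eqref{gamma} and Lemma \ref{walls}(1) it has only one, unless $\dist(x_1\pm x_2,A_j)\le r$ for one of the signs. For a given sign this cannot happen at two such levels $i<j$, because $\dist(A_i,A_j)=2^{-j-1}>2r$. So these levels give at most $16$ possibilities.
\end{proof}

\subsection{Random Lifts}
For the rest of Section 3 we fix $k\ge1$ and an exponent $p$ with $p=1$ or $p\ge2$, and we define $m$ by \eqref{defm}. Put
\[
L=2560=40\cdot64,\qquad s_j=Lm\,2^{-j}.
\]

Let $x\in\T$ and $h\in\R^2$. We assume that $h_1\ne\pm h_2$ and that none of $x,x+h,x-h$ lies on a wall, which excludes only a null set. A \textit{crossing} of the segment from $x$ to $x+h$ is a pair $(t,j)\in(0,1)\times\{1,\dots,k\}$ such that $x+th$ lies on a wall of level $j$.

By Lemma \ref{walls}(1), at a crossing of level $i$ one of the two linear forms $x_1\pm x_2$ takes a value in $A_i$. Each form is strictly monotone along the segment, with range of length at most $2|h|$, and $A_1,\dots,A_j$ are disjoint subsets of $2^{-j-1}\Z$. Hence
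\begin{equation}\label{count}
|h|\le s_j\quad\Longrightarrow\quad\text{there are at most $2(4Lm+1)$ crossings of level at most $j$.}
\end{equation}

Given $\omega\in V^k$, move from $x$ to $x+h$ and toss an independent fair coin at each crossing. If the crossing has level $j$ and type $i$ and the coin shows heads, apply $\sigma_i$ to the current label of level $j$. We call this the \textit{random lift} of the segment. Changing the label at a crossing does not move the corresponding point of $\Gamma$. Thus for each $j$ the lift traces a continuous path of length at most $2^{j+1}|h|$ in $\Gamma$, and the endpoints of the lift are at distance at most $2|h|$ in $X_G$.

Now let $z^0=(x,\omega)$ be uniform in $\T\times V^k$, and let $h$ be independent of $z^0$ and uniform in $[-s,s]^2$. Let $z^+$ and $z^-$ be the endpoints of the lifts from $z^0$ to $x+h$ and to $x-h$, made with independent coins. For a bounded measurable map $F:\T\times V^k\to\ell_p^n$ define
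\[
\cE(F,s)=s^{-p}\,\E\|F(z^+)-F(z^0)\|^p.
\]
Each coin toss is a symmetric Markov step on $V^k$. So the lifts preserve the uniform measure and are reversible, and $(z^-,z^+)$ is distributed as the pair of endpoints of a lift of a segment with displacement $2h$ from a uniform starting point. If we put
\[
\delta(a,b,c)=\tfrac12\|a-b\|^p+\tfrac12\|b-c\|^p-\big\|\tfrac{a-c}2\big\|^p,
\]
it follows that
\begin{equation}\label{defect}
\E\,\delta\big(F(z^-),F(z^0),F(z^+)\big)=s^p\big(\cE(F,s)-\cE(F,2s)\big).
\end{equation}
By convexity $\delta\ge0$.

For $0\le j\le k$ let $F_j$ be the average of $F$ over the labels of level greater than $j$, so that $F_k=F$. Define
\[
e_j=\cE(F_j,s_j),\qquad g_j=\cE(F_j,s_j)-\cE(F_j,2s_j).
\]

\begin{lem}\label{telescope}
We have $0\le g_j\le e_j-e_{j-1}$ for $1\le j\le k$. In particular $e_j\le e_k$ and $\sum_{j=1}^kg_j\le e_k$.
\end{lem}

\begin{proof}
That $g_j\ge0$ follows from \eqref{defect}. Given $x$ and $h$, the different levels evolve independently. So if we condition on $x$, $h$ and the labels of level less than $j$ at $z^0$ and $z^+$, the label of level $j$ is still uniform at each of these points. Hence $F_{j-1}(z^+)-F_{j-1}(z^0)$ is a conditional expectation of $F_j(z^+)-F_j(z^0)$, and Jensen's inequality gives $\cE(F_{j-1},s)\le\cE(F_j,s)$ for all $s$. Since $2s_j=s_{j-1}$, we obtain $\cE(F_j,2s_j)\ge e_{j-1}$.
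\end{proof}

The quantity $g_j$ also controls triples in which only the middle point has had its label changed. In the next lemma $w\omega$ denotes the result of applying the word $w$ to the label of level $j$.

\begin{lem}\label{diamond}
Let $1\le j\le k$ and $N=4(4Lm+1)$. Let $(x,\omega)$ be uniform, let $h$ be independent and uniform in $[-s_j,s_j]^2$, and let $\mathcal R$ be the event that $|h|\ge64m\,2^{-j}$. Then
\begin{equation}\label{sheet}
\E\|F_j(x+h,\omega)-F_j(x,\omega)\|^p\le2^Ns_j^pe_j,
\end{equation}
and for every word $w$ of length at most $m$,
\begin{equation}\label{twosheets}
\E\Big[\one_{\mathcal R}\,\delta\big(F_j(x-h,\omega),F_j(x,w\omega),F_j(x+h,\omega)\big)\Big]\le2^Ns_j^pg_j.
\end{equation}
\end{lem}

\begin{proof}
The map $F_j$ depends only on the labels of level at most $j$. By \eqref{count}, given $x$ and $h$, each outcome of the coins at these levels on the two segments has probability at least $2^{-N}$. The outcome in which all of them show tails gives \eqref{sheet}.

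For \eqref{twosheets}, start the lifts from $(x,w\omega)$, which is also uniform. After cancelling repeated letters we may write $w^{-1}=\sigma_{i_l}\cdots\sigma_{i_1}$, where $l\le m$ and consecutive indices are distinct. Suppose $\mathcal R$ occurs, and cut the segment from $x$ to $x+h$ into $m$ equal pieces. By Lemma \ref{walls}(2), for $\nu\le l$ the $\nu$th piece contains a crossing of level $j$ and type $i_\nu$. These crossings are distinct and occur in order. If their coins show heads, and all other coins of level at most $j$ show tails, then the labels of level at most $j$ at $z^+$ are those of $\omega$. The same can be arranged at $z^-$. Since $\delta\ge0$, we may restrict the expectation in \eqref{defect}, applied to $F_j$, to this outcome.
\end{proof}

\subsection{A Poincar\'e Inequality}
We can now bound the dependence of $F$ on the labels at all scales by its energy at the finest scale.

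\begin{thm}\label{poincare}
Every bounded measurable map $F:\T\times V^k\to\ell_p^n$ satisfies
\[
\Big(\sum_{j=1}^k\big(2^j\|F-F_{j-1}\|_p\big)^{\bar p}\Big)^{1/\bar p}\lesssim m\,\cE(F,s_k)^{1/p}.
\]
\end{thm}

\begin{proof}
Put $b_j=2^j\|F_j-F_{j-1}\|_p$. Then $2^j\|F-F_{j-1}\|_p\le\sum_{i=j}^k2^{j-i}b_i$. By Young's inequality for convolutions it is enough to prove
\begin{equation}\label{goal}
\Big(\sum_{j=1}^kb_j^{\bar p}\Big)^{1/\bar p}\lesssim m\,e_k^{1/p}.
\end{equation}
Since $F_{j-1}$ is the average of $F_j$ over the label of level $j$, Lemma \ref{exp} gives
\begin{equation}\label{bj}
b_j\lesssim2^j\max_w\|F_j(x,w\omega)-F_j(x,\omega)\|_p,
\end{equation}
the maximum being over words of length at most $m$.

Suppose first that $p\ge2$. Clarkson's inequality states that
\[
\big\|\tfrac{u+v}2\big\|^p+\big\|\tfrac{u-v}2\big\|^p\le\tfrac12\big(\|u\|^p+\|v\|^p\big),
\]
and with $u=c-b$ and $v=b-a$ it becomes $\|b-\frac{a+c}2\|^p\le\delta(a,b,c)$. Apply \eqref{twosheets} to $w$ and to the identity. The midpoint of the two outer values is the same in both cases. The event $\mathcal R$ is independent of $(x,\omega)$ and has probability at least $1/2$. So the triangle inequality gives
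\[
\|F_j(x,w\omega)-F_j(x,\omega)\|_p\le2\big(2^{N+1}s_j^pg_j\big)^{1/p}\lesssim s_jg_j^{1/p},
\]
where we used $N\lesssim m\lesssim p$. By \eqref{bj} we have $b_j\lesssim m\,g_j^{1/p}$, and \eqref{goal} follows from Lemma \ref{telescope}.

Now suppose that $p=1$, so that $m=1$ and $N$ is a universal constant. For fixed $\omega$ and $w$, apply Proposition \ref{planar} of the appendix to
\[
u(y)=F_j(2^{-j}y,\omega),\qquad\tilde u(y)=F_j(2^{-j}y,w\omega),
\]
which have period $24\cdot2^j$ in each variable. Average over $\omega$, and use \eqref{sheet} together with \eqref{twosheets} for $w$ and for the identity. For every $\eta\in(0,1]$ we obtain
\[
\|F_j(x,w\omega)-F_j(x,\omega)\|_1\lesssim s_j\Big(\eta\,e_k+\frac{g_j}{\eta}\Big).
\]
As $g_j\le e_k$, we may take $\eta=\sqrt{g_j/e_k}$, or let $\eta\to0$ if $g_j=0$. Then \eqref{bj} gives $b_j^2\lesssim e_kg_j$, and \eqref{goal} again follows from Lemma \ref{telescope}.
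\end{proof}

\subsection{The Lower Bound}
We apply the inequality to an embedding of the finite set $Y_k$.

\begin{thm}\label{lower}
For all $k\ge1$, $\theta\in(0,1]$ and $p\in[1,\infty)$,
\[
c_p(Y_k^\theta)\gtrsim\max\Big\{1,\frac\kappa p\Big\}^\theta\,k^{1/\bar p}\,2^{-k(1-\theta)}.
\]
\end{thm}

\begin{proof}
By \eqref{order} we may assume that $p=1$ or $p\ge2$. At the cost of a factor $2$ we may also assume that the target is $\ell_p^n$. So let $f:Y_k\to\ell_p^n$ satisfy
\[
D^{-1}d(z,z')^\theta\le\|f(z)-f(z')\|\le d(z,z')^\theta.
\]
Let $\bar x$ be obtained by rounding the coordinates of $x$ down to multiples of $2^{-k}$, and put $F(x,\omega)=f(\bar x,\omega)$.

Rounding moves a point of $X_G$ by at most $2\cdot2^{-k}$. The endpoints of a lift with $|h|\le s_k$ are at distance at most $2s_k$, so after rounding they are at distance at most $3s_k$. Therefore
\begin{equation}\label{energy}
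m\,\cE(F,s_k)^{1/p}\le3m\,s_k^{\theta-1}\le3m^\theta2^{k(1-\theta)}.
\end{equation}

Next fix $j\le k$, and let $\omega'$ be obtained from $\omega$ by resampling the labels of levels $j,\dots,k$ independently. Put $n_0=\lfloor\log_4(|V|/2)\rfloor$, so that $n_0\gtrsim\kappa$. A ball of radius $n_0$ contains at most half of $V$, so with probability at least $1/2$ we have $d_G(\omega_j,\omega_j')\ge n_0+1$. By \eqref{gamma}, the points $(\bar x,\omega)$ and $(\bar x,\omega')$ are then at distance at least $n_02^{-j}$. Since $F_{j-1}(x,\omega)=F_{j-1}(x,\omega')$, it follows that
\[
2\|F-F_{j-1}\|_p\ge\|F(x,\omega)-F(x,\omega')\|_p\ge\frac{(n_02^{-j})^\theta}{2D}\gtrsim\frac{\kappa^\theta2^{-j}}{D}.
\]
Combining this with Theorem \ref{poincare} and \eqref{energy} gives
\[
\frac{\kappa^\theta k^{1/\bar p}}{D}\lesssim m^\theta2^{k(1-\theta)}.
\]
By \eqref{defm} we have $\kappa/m\gtrsim\max\{1,\kappa/p\}$, which completes the proof.
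\end{proof}

\section{The Optimal Distortion}

The matching upper bound is essentially known \cite{LMN,NS}. We include a proof in order to follow all three parameters, using normalized exponential kernels where those papers use random partitions. The kernels are pinned at a base point and superposed over all scales with a power weight. This is the scheme of \cite{A}, and with the heat kernel it is also the scheme by which fractional Brownian fields on manifolds are built in \cite{G}.

\begin{prop}\label{upper}
If $X$ is $K$-doubling, $\theta\in(0,1)$ and $p\in[1,\infty)$, then
\[
c_p(X^\theta)\lesssim\max\Big\{1,\frac{\log K}p\Big\}^\theta(1-\theta)^{-1/\bar p}.
\]
\end{prop}

\begin{proof}
By \eqref{order} we may assume $p\ge2$. Put $\beta=\max\{1,(2\log K)/p\}$, so that $K^{2/p}\le e^\beta$. For $t>0$ let $\mathcal N_t\subset X$ be a maximal set whose points are at mutual distances greater than $t$. It is countable, every point of $X$ is within distance $t$ of it, and a ball of radius $2t$ contains at most $K^2$ of its points. Define $H(x)\in\ell_p(\mathcal N_t)$ by
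\[
H_a(x)=\max\big\{e^{-\beta d(x,a)/t}-e^{-2\beta},\,0\big\},\qquad a\in\mathcal N_t.
\]
Then $\|H(x)\|\ge e^{-\beta}-e^{-2\beta}\ge\frac12e^{-\beta}$.

Let $\rho=d(x,y)>0$, and name the points so that $\|H(x)\|\ge\|H(y)\|$. By the mean value theorem,
\[
|H_a(x)-H_a(y)|\le\frac{\beta\rho}t\big(H_a(x)+H_a(y)+e^{-2\beta}\big).
\]
The left side vanishes for all but $2K^2$ points $a$, and $(2K^2)^{1/p}e^{-2\beta}\le2e^{-\beta}\le4\|H(x)\|$. Hence $\|H(x)-H(y)\|\le6\beta\rho\|H(x)\|/t$. The unit vectors $\Psi_t(x)=H(x)/\|H(x)\|$ therefore satisfy
\begin{equation}\label{onescale}
\one_{\{\rho\ge4t\}}\le\|\Psi_t(x)-\Psi_t(y)\|\le\min\Big\{2,\frac{12\beta\rho}t\Big\},
\end{equation}
where the first inequality holds because the supports are disjoint when $\rho\ge4t$.

Fix $o\in X$, and let $f(x)$ be the family of vectors $t^\theta(\Psi_t(x)-\Psi_t(o))$, $t\in2^\Z$, in the $\ell_p$-sum of the spaces $\ell_p(\mathcal N_t)$. We sum \eqref{onescale} over $t\le\rho/4$ for a lower bound, and separately over $t\le\beta\rho$ and $t>\beta\rho$ for an upper bound. This gives
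\[
\frac{(\rho/8)^{p\theta}}{1-2^{-p\theta}}\le\|f(x)-f(y)\|^p\le12^p(\beta\rho)^{p\theta}\Big(\frac1{1-2^{-p\theta}}+\frac1{1-2^{-p(1-\theta)}}\Big).
\]
In particular $f$ is well defined. Since $1-2^{-p(1-\theta)}\ge(1-\theta)/2$, its distortion on $X^\theta$ is at most $96\beta^\theta(3/(1-\theta))^{1/p}$.
\end{proof}

Putting the two bounds together, we obtain \eqref{answer}.

\begin{thm}\label{main}
There is a universal constant $K_0$ such that for every $K\ge K_0$ there is a compact $K$-doubling space $X$ with the following property. For all $\theta\in(0,1)$ and $p\in[1,\infty)$,
\[
c_p(X^\theta)\asymp D_p(K,\theta)\asymp\frac{\max\left\{1,\frac{\log K}p\right\}^\theta}{(1-\theta)^{1/\max\{p,2\}}}.
\]
The implied constants are universal.
\end{thm}

\begin{proof}
Among the graphs of Section 2.2, take the largest for which the constant $e^{C\kappa}$ of Proposition \ref{doubling} is at most $K$. If $K_0$ is large enough, such a graph exists and $\kappa\asymp\log K$. Let $X=X_G$ and $k=\lceil1/(1-\theta)\rceil$. Then $k(1-\theta)\le2$ and $Y_k\subset X$, so Theorem \ref{lower} gives the lower bound for $c_p(X^\theta)$. Proposition \ref{upper} gives the upper bound for $D_p(K,\theta)$.
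\end{proof}

\begin{rmk}
A map into Hilbert space determines a centered Gaussian field with the same mean square increments, and conversely. So the case $p=2$ identifies, up to a universal factor, the least $D$ such that every $K$-doubling space carries a centered Gaussian field $Z$ with
\[
d(x,y)^{2\theta}\le\E|Z_x-Z_y|^2\le D^2d(x,y)^{2\theta}.
\]
\end{rmk}

The same spaces settle the corresponding problem for the metric itself. The \textit{aspect ratio} of a finite metric space is the ratio of its diameter to its least positive distance.

\begin{cor}
There is a universal constant $K_1$ such that, if $K\ge K_1$ and $\Phi\ge(\log K)^2$, then for every $p\in[1,\infty)$ the supremum of $c_p(Y)$ over finite $K$-doubling spaces $Y$ of aspect ratio at most $\Phi$ is, up to universal factors,
\[
\max\Big\{1,\frac{\log K}p\Big\}(\log\Phi)^{1/\max\{p,2\}}.
\]
\end{cor}

\begin{proof}
For the upper bound use $c_p(Y)\le\Phi^{1-\theta}c_p(Y^\theta)$ and Proposition \ref{upper} with $1-\theta=1/\log\Phi$.

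For the lower bound choose $G$ as in the proof of Theorem \ref{main}. The diameter of $Y_k$ is at most $C\kappa$. Points of $Y_k$ with different base points are at distance at least $2^{-k}$. Distinct points with the same base point $x$ have different images in $\Gamma$ at some level $j\le k$, and $\varphi_j(x)$ is a multiple of $2^{j-k-1}$. These images are either distinct vertices or, by \eqref{gamma}, at distance at least $\dist(\varphi_j(x),\Z)\ge2^{j-k-1}$. Thus the aspect ratio of $Y_k$ is at most $C\kappa2^k$. As $\kappa\lesssim\sqrt\Phi$, for large $K_1$ we can make this at most $\Phi$ with $k\gtrsim\log\Phi$. Now apply Theorem \ref{lower} with $\theta=1$.
\end{proof}

\section{Conclusion and Further Work}

\subsection{The Dimension of the Target}
Theorem \ref{main} shows that the distortion in \cite[Conjecture 14]{NR} cannot be lowered in any dimension. The conjecture also asserts that this distortion is attained in dimension $O(\theta^{-1}\log K)$. Our arguments do not address that assertion, since the map in Proposition \ref{upper} uses new coordinates at every scale. For embeddings whose dimension stays bounded as $\theta\to1$ we refer to Naor and Neiman \cite{NN}.

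\subsection{Other Targets}
For $p\ge2$ the proof of Theorem \ref{poincare} uses only uniform convexity and the vector-valued spectral gap in Lemma \ref{exp}. For $p=1$ it uses the decomposition into level sets. The passage from the line to the plane is natural in that case, since Laakso's spaces over the line embed into $L_1$ \cite{CK2}. We do not know whether the lower bound $(\log K)^\theta/\sqrt{1-\theta}$ persists for targets such as the trace class, where neither uniform convexity nor level sets are available.

\appendix
\section{}

We prove the planar estimate used for $p=1$. Recall that $L=2560$ and that $|\cdot|$ is the maximum norm on $\R^2$. For a set, $|\cdot|$ denotes area. Let
\[
R=\{h\in\R^2:64\le|h|\le L\}.
\]
For a measurable function $u:\R^2\to\{-1,1\}$ define
\[
q(x)=\int_R|u(x+h)+u(x-h)|\,dh,\qquad P(x)=\int_{|h|\le L}|u(x+h)-u(x)|\,dh.
\]
Thus $q(x)$ is small when $u$ is nearly odd about $x$. The first result says that there are few such points. The reason is that two of them produce an approximate period of $u$, and too many approximate periods would make $u$ nearly constant.

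\begin{lem}\label{centers}
Let $Q$ be a unit square with sides parallel to the axes, and let $Q^*$ be the concentric square of side $2L+1$. For every $\eta\in(0,1]$,
\[
\big|\{x\in Q:q(x)\le\eta\}\big|\lesssim\eta\int_{Q^*}P(x)\,dx.
\]
\end{lem}

\begin{proof}
Let $T$ be the set on the left. We may assume it is nonempty and, after a translation, that $0\in T$. Then $T\subset B=[-1,1]^2$. Let
\[
Z=\{y:640\le|y|\le1280\}.
\]
This set is connected and symmetric, and $Z+2B\subset R$. By symmetry,
\begin{equation}\label{mean}
\Big|\int_Zu\Big|\le\frac12\int_Z|u(y)+u(-y)|\,dy\le\frac{q(0)}2\le\frac12.
\end{equation}
Since $Z\subset Q^*$ and $Z$ has diameter $L$, it follows that
\[
\int_{Q^*}P\ge\int_Z\int_Z|u(y)-u(y')|\,dy\,dy'=|Z|^2-\Big(\int_Zu\Big)^2\ge1.
\]
So it is enough to show that $|T|\lesssim\eta$.

Let $y\in Z$ and $t\in T$. Substituting $h=y+v$ in $q(0)$ and $h=y+v+t$ in $q(t)$ gives
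\[
\int_B|u(y+v)+u(-y-v)|\,dv\le\eta,\qquad\int_B|u(y+2t+v)+u(-y-v)|\,dv\le\eta.
\]
Hence $\int_B|u(y+2t+v)-u(y+v)|\,dv\le2\eta$. Fix $y_0\in Z$ and define
\[
\psi(y)=\frac14\int_Bu(y+v)\,u(y_0+v)\,dv.
\]
The function $\psi$ is continuous on $\R^2$, we have $\psi(y_0)=1$, and
\begin{equation}\label{period}
|\psi(y+2t)-\psi(y)|\le\frac\eta2\qquad\forall\,y\in Z,\ t\in T.
\end{equation}

For $v\in B$ the symmetric difference of $Z$ and $Z+v$ has area at most $4(2560+1280)$, which is less than $|Z|/4$. With \eqref{mean}, this shows that the average of $u(y+v)$ over $y\in Z$ is at most $1/2$ in absolute value. So the average of $\psi$ over $Z$ is at most $1/2$. Because $Z$ is connected, $\psi$ takes every value in $[\frac12,1]$ on $Z$.

We can therefore choose at least $1/(4\eta)$ points $y_i\in Z$ whose values under $\psi$ differ pairwise by at least $2\eta$. By \eqref{period} the sets $y_i+2T$ are pairwise disjoint. Each has area $4|T|$, and all lie in a square of side $L+4$. Thus $|T|\le(L+4)^2\eta$.
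\end{proof}

In the next statement $\delta(a,b,c)=\frac12(\|a-b\|+\|b-c\|-\|a-c\|)$, which is the function of Section 3.3 for $p=1$.

\begin{prop}\label{planar}
Let $M\in\N$, and let $u,\tilde u:\R^2\to\ell_1^n$ be bounded, measurable and periodic under $(M\Z)^2$. Let $x$ and $h$ be independent and uniform in $[0,M]^2$ and $[-L,L]^2$ respectively, and put
\[
\mathcal D=\E\Big[\one_R(h)\Big(\delta\big(u(x-h),u(x),u(x+h)\big)+\delta\big(u(x-h),\tilde u(x),u(x+h)\big)\Big)\Big].
\]
Then for every $\eta\in(0,1]$,
\[
\E\|u(x)-\tilde u(x)\|\lesssim\eta\,\E\|u(x+h)-u(x)\|+\frac{\mathcal D}\eta.
\]
\end{prop}

\begin{proof}
Both sides are linear in the distances between values of $u$ and $\tilde u$. By summing over coordinates and using
\[
|a-b|=\frac12\int_\R|\sgn(a-t)-\sgn(b-t)|\,dt,
\]
with the convention $\sgn0=1$, we may assume that $u$ and $\tilde u$ take values in $\{-1,1\}$.

Suppose that $u(x)\ne\tilde u(x)$ and $u(x+h)=u(x-h)$. Then one of $u(x)$ and $\tilde u(x)$ differs from both outer values, and the corresponding $\delta$ equals $2=|u(x+h)+u(x-h)|$. Since $\delta\ge0$ in all cases,
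\[
\E\big[q(x)\one_{\{u(x)\ne\tilde u(x)\}}\big]\le(2L)^2\mathcal D.
\]
By Markov's inequality,
\[
\mathbb P\big(u(x)\ne\tilde u(x)\big)\le\mathbb P\big(q(x)\le\eta\big)+\frac{(2L)^2\mathcal D}\eta.
\]
Finally, sum Lemma \ref{centers} over the $M^2$ unit squares that tile $[0,M]^2$. Counted with multiplicity, the squares $Q^*$ cover almost every point of $\R^2/(M\Z)^2$ exactly $(2L+1)^2$ times. Hence
\[
\mathbb P\big(q(x)\le\eta\big)\lesssim\eta\,\E P(x)\lesssim\eta\,\E|u(x+h)-u(x)|.\qedhere
\]
\end{proof}

\end{document}
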